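\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SV}{\mathrm{SV}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}

\begin{document}

\title{Arcs on the Grassmannian, one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E18, 14M15; Secondary 14B05, 15A21.}
\keywords{Arc spaces, Grassmannian, Schubert varieties, plane partitions,
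Smith normal form, log canonical threshold.}

\begin{abstract}
Docampo and Nigro decomposed the arc space of the Grassmannian into contact
strata. They showed that these strata are irreducible and indexed by plane
partitions, and that the codimension of a stratum is the volume of its plane
partition. We give a short proof of these results by induction on the number of
rows. The inductive step is one round of column operations, whose effect is to
delete the last row of the plane partition. We also recover the linear program
for log canonical thresholds of Schubert varieties, and show by an example that
a constraint in its original formulation has to be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

The position of a point of the Grassmannian $G(k,n)$ relative to a flag is
recorded by a partition. In \cite{DN17}, Docampo and Nigro discovered that the
position of an arc is recorded in a similar way by a plane partition. The
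resulting pieces of the arc space $J_\infty G(k,n)$ are called \emph{contact
strata}. Through the formula of Musta\c{t}\u{a} \cite{Mus02}, their codimensions
determine the log canonical thresholds of all Schubert varieties.

The aim of this paper is to derive the structure of contact strata from one
lemma of linear algebra. Given an arc, that is, a moving $k$-plane, we project
from a general moving vector inside it. This produces an arc in $G(k-1,n-1)$,
and in suitable coordinates its plane partition is the original one without the
last row. The step can be reversed, and everything follows by induction on $k$.

We now state the results and compare the argument with earlier work. Numbered
references to \cite{DN17} follow the arXiv version.

\subsection*{The classification of contact strata}

Fix $0<k<n$, and put $m=n-k$ and $R=\C[[t]]$. An arc in $G(k,n)$ is a direct
summand $\Lambda\subset R^n$ of rank $k$. Let $F_l$ be the span of the last $l$
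standard basis vectors. Each quotient $R^n/(\Lambda+F_l)$ is a direct sum of
modules $R/(t^e)$ with exponents $e\in\{0,1,\dots,\infty\}$, where $t^\infty=0$.
The \emph{invariant factor profile} of $\Lambda$, or \emph{profile} for short,
is the $k\times m$ matrix with entries
\[
    \beta_{i,j}=\text{the $j$-th largest exponent of }
    R^n/(\Lambda+F_{m+i-j}).
\]
The arcs with profile $\beta$ form the \emph{contact stratum}
$\mathcal C_\beta$. By a \emph{plane partition} we mean a $k\times m$ matrix
with entries in $\{0,1,\dots,\infty\}$ whose rows and columns are
non-increasing. The main theorem of Docampo and Nigro is the following.

\begin{theorem}[{\cite[Theorem~0.1]{DN17}}]\label{main}
\leavevmode
\begin{enumerate}
    \item\label{contact} The profile of an arc and its orders of contact with
        the Schubert varieties determine each other.
    \item\label{shape} Profiles of arcs are plane partitions.
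    \item\label{exist} For every plane partition $\beta$ there is an arc with
        profile $\beta$.
    \item\label{irred} For every plane partition $\beta$ the stratum
        $\mathcal C_\beta$ is irreducible.
\end{enumerate}
\end{theorem}

Part~(\ref{contact}) is a translation of the classical equations of Schubert
varieties, here as in \cite{DN17}, and it is dealt with in
Section~\ref{sec:profiles}. For the other parts the original proof uses three
separate arguments. Part~(\ref{shape}) comes from Pl\"ucker relations.
Part~(\ref{exist}) comes from estimating all minors of the weight matrix of a
planar network, by means of Lindstr\"om's lemma. Part~(\ref{irred}) comes from
reconstructing a matrix from some of its minors, which may vanish. In
Section~\ref{sec:elimination} we obtain all three from Lemma~\ref{elimination},
without computing a minor. Infinite entries need no separate treatment there.

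Two ideas are kept from \cite{DN17}: moving an arc by a general triangular
matrix, and presenting a stratum as the image of an irreducible space of
parameters. Our column operations are one step of Neville elimination, a
standard tool in total positivity \cite{Whi52,GP92}. Planar networks encode the
iteration of such steps \cite{FZ00}, so the arcs we construct are close
relatives of those in \cite{DN17}. The simplification comes from noticing that
the effect of a single step on the profile can be read off directly.

The inequalities in~(\ref{shape}) are instances of the interlacing theorem of
S\'a and Thompson \cite{Sa79,Tho79}, whose converse part offers another route
to~(\ref{exist}). Over finite residue fields, related counting problems are
solved in terms of Hall--Littlewood polynomials in \cite{VP21,MV24}. We use none
of these results.

\subsection*{The size of contact strata}

The \emph{volume} of a plane partition is $|\beta|=\sum\beta_{i,j}$.

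\begin{theorem}[{\cite[Theorem~0.3]{DN17}}]\label{codim}
    For every plane partition $\beta$, the stratum $\mathcal C_\beta$ has
    codimension $|\beta|$ in $J_\infty G(k,n)$.
\end{theorem}

The original proof places $\mathcal C_\beta$ in a saturated chain of closures of
strata, built by degenerating planar networks \cite[\S\S8--9]{DN17}. Those
containments are of independent interest, and we do not reprove them. The
codimension itself needs only the dimension count of Section~\ref{sec:codim}, in
which each row of $\beta$ contributes the sum of its entries.

\subsection*{Log canonical thresholds}

Let $\lambda$ be a non-empty partition whose diagram fits in the $k\times m$
rectangle, and let $\Omega_\lambda\subset G(k,n)$ be its Schubert variety. A
\emph{corner} of $\lambda$ is a box $(a,b)\in\lambda$ such that neither
$(a+1,b)$ nor $(a,b+1)$ is in $\lambda$. For a $k\times m$ matrix $\beta$ put
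\[
    \alpha_{i,j}(\beta)=\beta_{i,j}+\beta_{i+1,j+1}+\cdots,
    \qquad
    \ord_\lambda(\beta)=\min_{(a,b)\text{ corner of }\lambda}
    \alpha_{a,b}(\beta),
\]
where the sum stops at the border of the matrix. Following \cite{DN17}, let
$\SV(k,n)$ be the polytope of non-negative real $k\times m$ matrices of volume
$1$ with non-increasing rows and columns.

\begin{theorem}\label{lct}
    The maximum of $\ord_\lambda$ on $\SV(k,n)$ equals
    $1/\lct(G(k,n),\Omega_\lambda)$.
\end{theorem}

Since $\ord_\lambda$ is a minimum of linear functions, this is a linear program.
The result and its deduction from the two previous theorems are due to Docampo
and Nigro, with one difference. In \cite[Theorem~0.5]{DN17} the maximum is
restricted to the subspace $H_\lambda$ on which the sums $\alpha_{a,b}$ of all
the corners agree. We show in Section~\ref{sec:lct} that this restriction is
harmless when $\lambda$ has at most two corners, but that it gives the wrong
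value for $\lambda=(29,29,3,2,2)$ in $G(6,39)$.

\section{Generalities on arcs and matrices}
\label{sec:general}

This section fixes notation and lists the standard facts that we need. For
background on arc spaces see \cite{ELM04}.

\subsection*{Conventions}

Varieties are defined over $\C$. To account for all points of the scheme
$J_\infty X$, we let $R=K[[t]]$ from now on, where $K$ is an arbitrary field
extension of $\C$. The $K$-points of $J_\infty X$ are the $R$-points of $X$. We
set $\ord 0=\infty$, and $\infty-e=\infty$ for all $e\leq\infty$. Recall that
the arc space of a smooth variety is irreducible, and that a product of
irreducible $\C$-schemes is irreducible.

\subsection*{Codimension}

Let $X$ be smooth, and let $\pi_N\colon J_\infty X\to J_NX$ be reduction modulo
$t^{N+1}$. The codimension of $\mathcal C\subset J_\infty X$ is the supremum
over $N$ of the codimension of $\overline{\pi_N(\mathcal C)}$ in $J_NX$. For a
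\emph{cylinder} $\pi_N^{-1}(W)$, with $W$ constructible, this is the codimension
of $W$. The arcs contained in a proper closed subscheme of $X$ form a set of
infinite codimension \cite[\S2]{Mus02}.

\subsection*{Invariant factors}

For a matrix $M$ over $R$, let $s_1(M)\leq s_2(M)\leq\cdots$ be the orders of
the diagonal entries of its Smith normal form, followed by $\infty$'s. They do
not change under invertible row and column operations, and
\begin{equation}\label{eq:minors}
    s_1(M)+\dots+s_r(M)=
    \text{the least order of an $r\times r$ minor of $M$}.
\end{equation}
In particular $s_1(M)$ is the least order of an entry. If $M$ has $p$ columns,
the quotient of $R^p$ by the row span of $M$ has exponents
$s_1(M),\dots,s_p(M)$.

\section{Profiles and Schubert varieties}
\label{sec:profiles}

In this section we express profiles in terms of matrices, and prove
part~(\ref{contact}) of Theorem~\ref{main}.

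\subsection*{Frames}

Let $S(k,n)$ be the variety of $k\times n$ matrices of rank $k$. Taking row
spans gives a map $S(k,n)\to G(k,n)$, which is a Zariski locally trivial bundle
with fiber $\GL_k$. An arc in $S(k,n)$ will be called a \emph{frame}. Thus a
frame is a $k\times n$ matrix $A$ over $R$ that has rank $k$ modulo $t$, and
every arc $\Lambda$ in $G(k,n)$ is the row span of a frame.

We write $A_p$ for the matrix formed by the first $p$ columns of $A$. The module
$R^n/(\Lambda+F_{n-p})$ is the quotient of $R^p$ by the row span of $A_p$, so
its $j$-th largest exponent is $s_{p+1-j}(A_p)$. The profile of $\Lambda$, which
we also call the profile of $A$, is therefore
\begin{equation}\label{eq:profile}
    \beta_{i,j}=s_{k+1-i}(A_{k-i+j}).
\end{equation}
Modulo $t$ the matrix $A_p$ has rank at least $k-(n-p)=p-m$, and hence
\begin{equation}\label{eq:zeros}
    s_r(A_p)=0\qquad\text{for }r\leq p-m.
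\end{equation}
In particular,
\begin{equation}\label{eq:last-row}
    \big(s_1(A_1),\dots,s_1(A_n)\big)
    =(\beta_{k,1},\dots,\beta_{k,m},0,\dots,0).
\end{equation}

\subsection*{Orders of contact}

The Schubert variety $\Omega_\lambda$ consists of the planes $V$ with
$\dim(V\cap F_{m+i-\lambda_i})\geq i$ for all $i$. If $V$ is the row span of
$X$, these conditions say that $X_{k-i+\lambda_i}$ has rank at most $k-i$. We
use the classical fact that the corresponding equations are reduced: \emph{for a
$k\times n$ matrix $X$ of indeterminates, the minors of size $k+1-i$ of
$X_{k-i+\lambda_i}$, for $1\leq i\leq k$, together generate a prime ideal of
$\C[X]$}. See \cite{HE71} or \cite[Theorem~6.3]{BV88}. So these minors generate
the pullback to $S(k,n)$ of the ideal of $\Omega_\lambda$.

\begin{proposition}\label{orders}
    An arc with profile $\beta$ has order of contact $\ord_\lambda(\beta)$ with
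    $\Omega_\lambda$. These orders determine $\beta$.
\end{proposition}

\begin{proof}
Let $A$ be a frame for the arc. By \eqref{eq:minors}, \eqref{eq:profile} and
\eqref{eq:zeros}, the least order of a minor of size $k+1-i$ of $A_{k-i+j}$ is
$\alpha_{i,j}=\alpha_{i,j}(\beta)$. The order of contact is therefore the
minimum of $\alpha_{i,\lambda_i}$ over all $i$ with $\lambda_i>0$. Expanding a
minor along its last column shows that $\alpha_{i,j}\geq\alpha_{i+1,j}$, so only
the corners matter.

In particular $\alpha_{i,j}$ is the order of contact with the Schubert variety
of the $i\times j$ rectangle. By \eqref{eq:profile}, the largest term of this
sum is $\beta_{i,j}$. Hence $\beta_{i,j}=\alpha_{i,j}-\alpha_{i+1,j+1}$, even
when $\alpha_{i,j}=\infty$. Here $\alpha_{i+1,j+1}=0$ if $i=k$ or $j=m$.
\end{proof}

This proves part~(\ref{contact}) of Theorem~\ref{main}. It also shows that the
set $\mathcal S_\beta$ of frames with profile $\beta$ is locally closed in
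$J_\infty S(k,n)$. We give it the reduced scheme structure. It is the inverse
image of $\mathcal C_\beta$, and it maps onto $\mathcal C_\beta$.

\section{Constructing arcs by elimination}
\label{sec:elimination}

We now prove the rest of Theorem~\ref{main}. We put the last row of a frame in
general position, and then we remove it.

\subsection*{Adapted frames}

A frame $A$ with last row $(x_1,\dots,x_n)$ is \emph{adapted} if, for every $p$,
all entries of $A_p$ are multiples of $x_p$. Equivalently,
$\ord x_p=s_1(A_p)$ for every $p$. Let $B\subset\GL_n$ be the group of upper
triangular matrices.

\begin{lemma}\label{general}
    Let $A$ be a frame. For all $g\in\GL_k(K)$ and $h\in B(K)$ the frame $gAh$
    has the same profile as $A$, and for some $g$ and $h$ it is adapted.
\end{lemma}

\begin{proof}
Since $h$ is upper triangular, $(gAh)_p$ arises from $A_p$ by invertible row and
column operations. This gives the first claim. The $(k,p)$ entry of $gAh$ is
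\[
    \sum_{i\leq k,\ q\leq p}g_{k,i}\,a_{i,q}\,h_{q,p}.
\]
If $e=s_1(A_p)$ is infinite, this entry has order $e$ automatically. Otherwise
its coefficient of $t^e$ is a non-zero polynomial in $g$ and $h$. As $K$ is
infinite, some $(g,h)$ makes all these polynomials non-zero at once.
\end{proof}

\subsection*{Removing a row}

Fix $\infty\geq b_1\geq\dots\geq b_n=0$. To units
$u=(u_1,\dots,u_n)\in(R^\times)^n$ we attach a row $x=x(u)$ by
\[
    x_n=u_n,\qquad x_p=y_p\,x_{p+1},
    \qquad\text{where}\quad y_p=t^{\,b_p-b_{p+1}}u_p\quad(p<n).
\]
The rows obtained in this way are exactly those with $\ord x_p=b_p$ for all $p$.
(If $b_p=\infty$, then $y_p=0$ and $u_p$ plays no role.)

Let $L(u)\in\GL_n(R)$ have ones on the diagonal, $-y_p$ in position $(p+1,p)$,
and zeros elsewhere. Right multiplication by $L(u)$ subtracts $y_p$ times column
$p+1$ from column $p$, for $p=1,\dots,n-1$ in this order. It sends $x$ to
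$(0,\dots,0,u_n)$. So, for fixed $u$, the equation
\begin{equation}\label{eq:step}
    A\,L(u)=\begin{pmatrix}A'&v\\0&u_n\end{pmatrix}
\end{equation}
is a bijection between $k\times n$ matrices $A$ with last row $x$, and pairs
consisting of a $(k-1)\times(n-1)$ matrix $A'$ and a column $v\in R^{k-1}$.
Since $u_n$ is a unit, $A$ is a frame if and only if $A'$ is. We allow $k=1$, in
which case $A'$ has no rows, its profile is empty, and $s_1(A'_p)=\infty$.

\begin{lemma}\label{elimination}
    Let $A$ and $A'$ be frames related by \eqref{eq:step}.
    \begin{enumerate}
        \item[(a)] $A$ is adapted if and only if $s_1(A'_p)\geq b_p$ for all
            $p<n$.
        \item[(b)] In that case the profile of $A$ is the profile of $A'$ with
            the row $(b_1,\dots,b_m)$ added at the bottom.
    \end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a_p$ and $a'_p$ denote the columns of $A$ and $A'$. Since $b$ is
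non-increasing, the first condition says that $t^{b_p}$ divides $a_p$ for all
$p$, and the second that $t^{b_p}$ divides $a'_p$ for all $p<n$. We have
\[
    a_p=\begin{pmatrix}a'_p\\0\end{pmatrix}+y_p\,a_{p+1}.
\]
If $t^{b_{p+1}}$ divides $a_{p+1}$, then $t^{b_p}$ divides the last term, and so
it divides $a_p$ if and only if it divides $a'_p$. The equivalence follows by
descending induction on $p$, starting from $b_n=0$.

(b) Let $1\leq p<n$. The first $p$ of our column operations turn $A_{p+1}$ into
\[
    \begin{pmatrix}A'_p&*\\0&x_{p+1}\end{pmatrix}.
\]
All entries here are multiples of $x_{p+1}$, because this holds for $A_{p+1}$.
Row operations therefore clear the block $*$ without changing $A'_p$, and the
Smith form of $A_{p+1}$ consists of $x_{p+1}$ followed by the Smith form of
$A'_p$. Thus
\[
    s_{r+1}(A_{p+1})=s_r(A'_p)\qquad\text{for all }r\geq1.
\]
Taking $r=k-i$ and $p=k-1-i+j$, we see from \eqref{eq:profile} that the two
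profiles have the same $(i,j)$ entry for $i<k$. Finally, the $(k,j)$ entry of
the profile of $A$ is $s_1(A_j)=b_j$.
\end{proof}

\subsection*{The induction}

We keep $m$ fixed and argue by induction on $k$. The starting point is $k=0$,
where $S(0,m)$ is a point and the only profile is the empty one.

\begin{proof}[Proof of Theorem~\ref{main}, part~(\ref{shape})]
Let $A$ be a frame with profile $\beta$. By Lemma~\ref{general} we may assume
that it is adapted. The entries of its last row then have orders
$b_p=s_1(A_p)$, which are non-increasing and end with $b_n=0$. So
Lemma~\ref{elimination} applies. The first $k-1$ rows of $\beta$ are the profile
of $A'$, which is a plane partition by induction. The last row is
$(b_1,\dots,b_m)$, and if $k>1$ then $\beta_{k-1,j}=s_1(A'_j)\geq b_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts~(\ref{exist})
and~(\ref{irred})]
Let $\beta$ be a plane partition, let $\beta'$ consist of its first $k-1$ rows,
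and take $b=(\beta_{k,1},\dots,\beta_{k,m},0,\dots,0)$. For every $u$, and for
$A$ and $A'$ related by \eqref{eq:step}, we claim that
\begin{equation}\label{eq:key}
    A\in\mathcal S_\beta
    \quad\Longleftrightarrow\quad
    A'\in\mathcal S_{\beta'}.
\end{equation}
By Lemma~\ref{elimination}(b), it suffices to see that each side forces $A$ to
be adapted. For the left side this is \eqref{eq:last-row}. For the right side it
is Lemma~\ref{elimination}(a), whose condition is vacuous if $k=1$ or $p>m$, and
otherwise reads $\beta_{k-1,p}\geq\beta_{k,p}$.

By \eqref{eq:last-row}, every adapted frame in $\mathcal S_\beta$ has last row
$x(u)$ for some $u$. Hence \eqref{eq:key} and Lemma~\ref{general} show that
$\mathcal S_\beta$ is the image of the morphism
\begin{align*}
    \GL_k\times B\times\mathcal S_{\beta'}\times
    J_\infty\big(\mathbb A^{k-1}\times(\C^\times)^n\big)
    &\longrightarrow J_\infty S(k,n),\\
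    (g,h,A',v,u)
    &\longmapsto
    g\begin{pmatrix}A'&v\\0&u_n\end{pmatrix}L(u)^{-1}h.
\end{align*}
By induction the source is irreducible and has a $\C$-point. The same is then
true of $\mathcal S_\beta$, and of its image $\mathcal C_\beta$.
\end{proof}

\begin{remark}[An explicit arc]
Put $\beta_{i,p}=0$ for $p>m$. Let $D_i$ be the $(m+i)\times(m+i-1)$ matrix with
ones on the diagonal, $-t^{\,\beta_{i,p}-\beta_{i,p+1}}$ in position $(p+1,p)$,
and zeros elsewhere. Then $D_k$ is $L(1,\dots,1)$ without its last column. For
this choice of $u$, equation \eqref{eq:step} says that $w$ is in the row span of
$A$ if and only if $wD_k$ is in the row span of $A'$. Unwinding the induction,
we find that
\[
    \{\,w\in R^n\mid w\,D_kD_{k-1}\cdots D_1=0\,\}
\]
is an arc with profile $\beta$.
\end{remark}

\section{Codimensions of contact strata}
\label{sec:codim}

Once the last row of $A$ is fixed, \eqref{eq:step} is a linear change of
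coordinates on the other rows. This is all that is needed to count dimensions.

\begin{proof}[Proof of Theorem~\ref{codim}]
If $|\beta|=\infty$, then $\beta_{1,1}=\infty$. By Proposition~\ref{orders} the
arcs of $\mathcal C_\beta$ lie in the divisor $\Omega_{(1)}$, so the codimension
is infinite.

Otherwise fix $N\geq|\beta|$, and let $\beta'$ and $b$ be as in \eqref{eq:key}.
The sets $\mathcal C_\beta$, $\mathcal S_\beta$ and $\mathcal S_{\beta'}$ are
defined by prescribing orders of contact that are at most $N$, so they are
cylinders over locally closed sets of $N$-jets. Since $J_NS(k,n)\to J_NG(k,n)$
is a locally trivial bundle, it is enough to show that
$\pi_N(\mathcal S_\beta)$ has codimension $|\beta|$ among all $k\times n$
matrices over $\C[t]/(t^{N+1})$. We use induction on $k$, the case $k=0$ being
trivial.

Let $W$ be the set of rows modulo $t^{N+1}$ whose entries have orders
$b_1,\dots,b_n$. It has codimension $\sum b_p$ among all rows. Let
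$U\subset\pi_N(\mathcal S_\beta)$ be the set of jets with last row in $W$. It is
open, because $\ord x_p\geq b_p$ holds throughout $\mathcal S_\beta$, and it is
non-empty by Lemma~\ref{general}. As $\mathcal S_\beta$ is irreducible, $U$ is
dense in $\pi_N(\mathcal S_\beta)$.

Take a closed point of $W$ and lift it to a row $x(u)$. Every jet with this last
row lifts to a matrix with last row $x(u)$. Right multiplication by $L(u)$ is a
linear automorphism of the space of the first $k-1$ rows modulo $t^{N+1}$, and
by \eqref{eq:key} it carries the fiber of $U\to W$ onto
$\pi_N(\mathcal S_{\beta'})\times J_N\mathbb A^{k-1}$. By induction, every fiber
has codimension $|\beta'|$ in that space. Therefore $U$ has codimension
$|\beta'|+\sum b_p=|\beta|$.
\end{proof}

\section{Log canonical thresholds}
\label{sec:lct}

In this section we deduce Theorem~\ref{lct}, following \cite[\S10]{DN17}, and
then examine the role of the subspace $H_\lambda$.

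\subsection*{The linear program}

Let $Z$ be a non-empty proper closed subscheme of a smooth variety $X$, and let
$\Cont^{\geq e}(Z)$ be the cylinder of arcs with order of contact at least $e$
along $Z$. Musta\c{t}\u{a}'s formula \cite[Corollary~0.2]{Mus02} states that
\[
    \lct(X,Z)=\inf_{e\geq1}\frac{\codim\Cont^{\geq e}(Z)}{e}.
\]

\begin{proof}[Proof of Theorem~\ref{lct}]
By Proposition~\ref{orders}, $\Cont^{\geq e}(\Omega_\lambda)$ is the union of
the strata $\mathcal C_\beta$ with $\ord_\lambda(\beta)\geq e$. Each of its
finitely many irreducible components is the closure of the stratum containing
its generic point. By Theorems~\ref{main} and~\ref{codim}, its codimension is
the least volume of a plane partition with $\ord_\lambda(\beta)\geq e$. So the
reciprocal of the threshold is the supremum of
$\ord_\lambda(\beta)/|\beta|=\ord_\lambda(\beta/|\beta|)$ over the plane
partitions with $0<|\beta|<\infty$. The points $\beta/|\beta|$ are dense in the
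compact set $\SV(k,n)$, and $\ord_\lambda$ is continuous.
\end{proof}

\subsection*{One or two corners}

We identify a partition $\mu$ with the matrix that has ones on its diagram and
zeros elsewhere, and we write $(b^a)$ for the $a\times b$ rectangle. Every
$\beta\in\SV(k,n)$ is a positive combination of non-empty partitions, namely of
its level sets $\{(i,j)\mid\beta_{i,j}\geq c\}$.

If $\alpha_{a,b}(\mu)=s+1\geq1$, then $\mu$ contains the rectangle
$((b+s)^{a+s})$, on which $\alpha_{a,b}$ takes the same value. So only such
rectangles can maximize $\alpha_{a,b}(\mu)/|\mu|$, and we recover
\cite[Theorem~0.4]{DN17}:
\[
    \lct(G(k,n),\Omega_{(b^a)})
    =\min_{0\leq s\leq\min\{k-a,\,m-b\}}\frac{(a+s)(b+s)}{s+1}.
\]
In this case $H_\lambda$ is the whole space.

Now let $\lambda$ have two corners $(a,b)$ and $(a',b')$, and suppose that
$\ord_\lambda$ attains its maximum at a point $\beta$ with
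$\alpha_{a,b}(\beta)<\alpha_{a',b'}(\beta)$. Then $\beta$ is a local maximum on
$\SV(k,n)$ of the linear function $\alpha_{a,b}$, hence a global one. So it is a
positive combination of rectangles $((b+s)^{a+s})$. On each of these
$\alpha_{a',b'}\leq s<\alpha_{a,b}$, because $a'>a$ or $b'>b$. This
contradiction shows that the maximum is attained on $H_\lambda$.

\subsection*{An example with three corners}

With one more corner, the maximum can lie outside $H_\lambda$.

\begin{proposition}
    Let $\lambda=(29,29,3,2,2)$. Then $\lct(G(6,39),\Omega_\lambda)=45$, while
    the maximum of $\ord_\lambda$ on $\SV(6,39)\cap H_\lambda$ is smaller than
    $1/45$.
\end{proposition}

\begin{proof}
The ambient rectangle has size $6\times33$, and the corners of $\lambda$ are
$(2,29)$, $(3,3)$ and $(5,2)$. Split the rectangle into a left block of $3$
columns and a right block of $30$ columns. For a non-empty partition $\mu$ put
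$d=\alpha_{2,29}(\mu)$ and $e=\alpha_{5,2}(\mu)$. If $d\geq1$, then $\mu$
contains the box $(d+1,d+28)$, so in the right block it has at least
\[
    (d+1)(d+25)=36d+(d-5)^2
\]
boxes. If $e\geq1$, then $\mu$ contains the box $(e+4,e+1)$, so in the left
block it has at least
\[
    (e+4)(e+1)=9e+(e-2)^2
\]
boxes. Hence $|\mu|\geq36d+9e$ in all cases. Equality holds exactly when each
block is empty or full, that is, when $\mu$ is $(33^6)$ or $(3^6)$.

By linearity, every $\beta\in\SV(6,39)$ satisfies
\[
    1\geq36\,\alpha_{2,29}(\beta)+9\,\alpha_{5,2}(\beta)
    \geq45\,\ord_\lambda(\beta).
\]
The first inequality is an equality exactly when
$\beta=\sigma\cdot(33^6)+\tau\cdot(3^6)$ with $\sigma,\tau\geq0$. The sums at
the three corners are then $5\sigma$, $4\sigma+\tau$ and $2\sigma+2\tau$, and
the second inequality is an equality exactly when $3\sigma=2\tau$. So the
maximum of $\ord_\lambda$ is $1/45$, and it is attained only at
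\[
    \tfrac1{450}\big(2\cdot(33^6)+3\cdot(3^6)\big).
\]
At this point the three sums are $10/450$, $11/450$ and $10/450$, so it does not
belong to the compact set $\SV(6,39)\cap H_\lambda$.
\end{proof}

The reduction to $H_\lambda$ in \cite[\S10]{DN17} assumes that a plane partition
outside $H_\lambda$ can be made smaller without changing $\ord_\lambda$. This
fails for $2\cdot(33^6)+3\cdot(3^6)$, where a box can be removed only in
position $(6,3)$ or $(6,33)$, and either removal lowers $\ord_\lambda$.

\end{document}
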